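\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cosupp}{cosupp}
\newcommand{\K}{\mathcal K}
\newcommand{\dotimes}{\mathbin{\dot\otimes}}

\begin{document}

\title[Duality for $V$-universal Hopf algebras]{A short proof of the duality
theorem for $V$-universal Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

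\begin{abstract}
Let $A$ be an $\Omega$-algebra over a field $F$, and let $V\subseteq\End_F(A)$
be a unital subalgebra that is pointwise finite dimensional and closed in the
finite topology. By a theorem of Agore, Gordienko and Vercruysse, the
$V$-universal acting bialgebra and Hopf algebra of $A$ are the finite duals of
the coacting ones. We give a short self-contained proof, which includes the
existence of all four objects. The coacting object is presented in terms of the
matrix coefficients of $V$, and its finite dual is seen directly to act
universally. Neither cofree coalgebras nor cofree Hopf algebras are needed. We
also recover the existence criterion for the coacting objects and determine when
the duality survives without pointwise finite dimensionality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A grading, a group of automorphisms and a Lie algebra of derivations can each be
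described as an action or a coaction of a Hopf algebra. To survey all such
structures on one algebra, it is natural to look for a Hopf algebra through which
every one of them factors. For actions this idea goes back to
M.\,E.~Sweedler~\cite[Chapter~VII]{Sweedler}, and for coactions to
Yu.\,I.~Manin~\cite{Manin} and D.~Tambara~\cite{Tambara}. Tambara also noticed
that, under a finite dimensionality assumption, Sweedler's object is the finite
dual of his own~\cite[Remark~1.3]{Tambara}.

A.\,L.~Agore, A.\,S.~Gordienko and J.~Vercruysse~\cite{AGV2} placed these
constructions, and those of their earlier paper~\cite{AGV1}, in a common
framework. A vector space $A$ carries an arbitrary family $\Omega$ of linear maps
between its tensor powers, and one admits only those (co)actions whose operators
lie in a prescribed unital subalgebra $V\subseteq\End_F(A)$. Their duality
theorem~\cite[Theorems~4.14 and~4.15]{AGV2} states that, if $V$ is pointwise
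finite dimensional and closed in the finite topology, then the canonical maps
\[
\mathcal B^\square(A,V)^\circ\longrightarrow{}_\square\mathcal B(A,V),
\qquad
\mathcal H^\square(A,V)^\circ\longrightarrow{}_\square\mathcal H(A,V)
\]
from the finite duals of the universal coacting bialgebra and Hopf algebra to the
universal acting ones are isomorphisms. For the use of these objects in
classification problems see~\cite{GP}.

The proof in~\cite{AGV2} builds the two sides separately. The acting side starts
from a subcoalgebra of a cofree coalgebra. This is given a multiplication by a
series of diagram chases, and is then replaced by its cofree Hopf algebra, whose
existence is taken from~\cite{Agore, Ch1}. The coacting side goes through three
parallel stages, prepared by a study of supports. Finally, the two sides are
compared at each stage. The extension to braided monoidal categories
in~\cite{AGV3, AGV4} follows the same stages.

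Our aim is to prove the theorem, with its original hypotheses, by a single
construction. The matrix coefficients of $V$ span a coalgebra $C$. One lemma of
linear algebra (Lemma~\ref{LemmaCoefficients}) shows that the coactions of a
bialgebra $K$ with operators in $V$ come from coalgebra maps $C\to K$, and also
that the actions of $K$ with operators in $V$ are the same as such coactions of
$K^\circ$. By the first fact, the universal coacting object $U$ is a quotient of
the free bialgebra, or Hopf algebra, on $C$. By the second,
\[
\{\text{actions of }K\}\cong\{\text{coactions of }K^\circ\}
\cong\Hom(U,K^\circ)\cong\Hom(K,U^\circ).
\]
Thus $U^\circ$ acts universally. No acting object has to be constructed
beforehand, and bialgebras and Hopf algebras are treated together.

The ingredients have precedents, and our contribution is the shorter route through
them. Free Hopf algebras on coalgebras are due to M.~Takeuchi~\cite{Takeuchi}; we
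include his construction so that nothing is left to a reference. A quotient of the
free Hopf algebra on a coefficient coalgebra is used in~\cite{AGV1} to obtain the
universal Hopf algebra of a given coaction on an ordinary algebra.
Formula~\eqref{EqCoideal} is the familiar calculation behind the FRT bialgebra.
For arbitrary operations on a finite dimensional space it is written out by
M.~Farinati~\cite[Section~1]{Farinati}. Lemma~\ref{LemmaCoefficients} does the
work of~\cite[Proposition~2.6, Theorem~2.11, Lemma~2.14]{AGV2}, and
Lemma~\ref{LemmaActionsCoactions} is a version for actions
of~\cite[Lemma~3.19]{AGV2}. Transposing through the finite dual is Tambara's idea
and is used in~\cite{AGV2} as well. A.~Chirvasitu~\cite{Ch2} applies it to describe
the cofree Hopf algebra on a finite dimensional algebra. No statement from these
papers is assumed in our proofs.

Section~\ref{SectionMatrices} contains the linear algebra, and
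Section~\ref{SectionEquations} rewrites (co)actions as matrix equations. The
duality theorem is Theorem~\ref{TheoremDuality}. The remaining subsections are
complements that play no part in its proof. They recover the duality for
(co)measurings and the existence criterion of~\cite{AGV2}, and show what happens
when $V$ is not pointwise finite dimensional. For such $V$ the acting objects still
exist by~\cite[Section~4.1]{AGV2}; we neither use nor reprove this.

All spaces are over an arbitrary field $F$. Algebras (as opposed to
$\Omega$-algebras) are associative and unital, and coalgebras are coassociative and
counital. We write $\Delta c=c_{(1)}\otimes c_{(2)}$, denote antipodes by $S$, and
denote the tensor algebra of a space $C$ by $T(C)$. The letter $\K$ stands for
either the category of bialgebras or its full subcategory of Hopf algebras. Recall
that bialgebra maps between Hopf algebras commute with the antipodes. We use two
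textbook facts on finite duals, see~\cite[Chapter~VI]{Sweedler}
and~\cite[Section~9.1]{Montgomery}.
\begin{enumerate}
\item[(F1)] The finite dual $P^\circ$ of an algebra $P$ consists of those
$f\in P^*$ for which there are finitely many $f_k,g_k\in P^*$ with
$f(pq)=\sum_k f_k(p)g_k(q)$ for all $p,q\in P$. It is a coalgebra, with
$f(pq)=f_{(1)}(p)f_{(2)}(q)$ and $\varepsilon(f)=f(1)$. If $P$ lies in $\K$, then
so does $P^\circ$, with the convolution product of $P^*$.
\item[(F2)] Transposition, $g^\top(u)(p):=g(p)(u)$, is a bijection from the
coalgebra maps $g\colon P\to U^\circ$ to the algebra maps $U\to P^*$, for a
coalgebra $P$ and an algebra $U$. For $K,U$ in $\K$ it gives a bijection
$\K(K,U^\circ)\cong\K(U,K^\circ)$, both sets being the set of bialgebra pairings
of $K$ with $U$.
\end{enumerate}

\section{Linear maps, their matrices, and the finite topology}
\label{SectionMatrices}

\subsection{Matrices and cosupports}

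Fix vector spaces $A$ and $B$ with bases $(a_j)$ and $(b_i)$, taking the same basis
twice if $A=B$. For a vector space $Q$, a \emph{$Q$-matrix} is a matrix
$X=(x_{ij})$ over $Q$ with finitely many nonzero entries in each column. Linear
maps are applied to matrices entrywise, and $F$-matrices are identified with
elements of $\Hom_F(A,B)$.

\begin{definition}
A subspace $V\subseteq\Hom_F(A,B)$ is \emph{pointwise finite dimensional} if
$\dim Va<\infty$ for all $a\in A$. Its closure $\overline V$ in the \emph{finite
topology} consists of the maps that agree on each finite subset of $A$ with some
element of $V$.
\end{definition}

Every linear map $A\to B\otimes Q$ is given by a unique $Q$-matrix $X$ as
\[
\rho_X(a_j)=\sum_i b_i\otimes x_{ij}.
\]
Its \emph{cosupport} is the pointwise finite dimensional space
$\cosupp\rho_X:=\{f(X)\mid f\in Q^*\}$. The \emph{cosupport} of a linear map
$\psi\colon P\otimes A\to B$ is $\cosupp\psi:=\{\psi(p\otimes-)\mid p\in P\}$. If
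it is pointwise finite dimensional, then $\psi=\psi_X$ for a unique $P^*$-matrix
$X$, where
\[
\psi_X(p\otimes-):=X(p)=\bigl(x_{ij}(p)\bigr).
\]

\subsection{The coefficient space}\label{SubsectionCoefficients}

Let $V\subseteq\Hom_F(A,B)$ be pointwise finite dimensional. The evaluation map
$V\otimes A\to B$ is given by a $V^*$-matrix $Z=(z_{ij})$, so that $Z(v)=v$ for all
$v\in V$. Let $C\subseteq V^*$ be the linear span of the $z_{ij}$.

\begin{lemma}\label{LemmaCoefficients}
Suppose that $V$ is also closed. Let $X$ be a $Q$-matrix, and let
$\Phi\subseteq Q^*$ separate the points of $Q$. The following are equivalent:
\begin{enumerate}
\item $f(X)\in V$ for all $f\in\Phi$;
\item $X=\varphi(Z)$ for a (necessarily unique) linear map $\varphi\colon C\to Q$;
\item $\cosupp\rho_X\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Evaluating a linear relation $\sum\lambda_{ij}z_{ij}=0$ at
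$f(X)\in V$ gives $f\bigl(\sum\lambda_{ij}x_{ij}\bigr)=0$ for all $f\in\Phi$. Hence
$\sum\lambda_{ij}x_{ij}=0$, and $z_{ij}\mapsto x_{ij}$ is well defined.

(2)$\Rightarrow$(3). Let $f\in Q^*$, and choose finitely many columns of $Z$. Their
entries span a finite dimensional subspace $E\subseteq V^*$. The evaluation map
$V\to E^*$ is onto, so $f\varphi|_E$ is evaluation at some $v\in V$. Then
$f(X)=f\varphi(Z)$ and $v=Z(v)$ agree in the chosen columns. Thus
$f(X)\in\overline V=V$.

(3)$\Rightarrow$(1) is trivial.
\end{proof}

\section{(Co)measurings and (co)actions as matrix equations}
\label{SectionEquations}

\subsection{$\Omega$-algebras}

We recall the terminology of~\cite{AGV2}. Let $\Omega$ be a set with two maps
$s,t\colon\Omega\to\{0,1,2,\dots\}$. An \emph{$\Omega$-algebra} is a vector space
$A$ with linear maps
$\omega_A\colon A^{\otimes s(\omega)}\to A^{\otimes t(\omega)}$,
$\omega\in\Omega$, where $A^{\otimes0}=F$.

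Let $A,B$ be $\Omega$-algebras, $Q$ an algebra and $P$ a coalgebra. Linear maps
$\rho\colon A\to B\otimes Q$, $a\mapsto a_{(0)}\otimes a_{(1)}$, and
$\psi\colon P\otimes A\to B$ extend to tensor powers by $\rho_0(1)=1_Q$,
$\psi_0=\varepsilon$ and
\begin{align*}
\rho_n(u^1\otimes\dots\otimes u^n)
 &=u^1_{(0)}\otimes\dots\otimes u^n_{(0)}\otimes u^1_{(1)}\cdots u^n_{(1)},\\
\psi_n(p\otimes u^1\otimes\dots\otimes u^n)
 &=\psi(p_{(1)}\otimes u^1)\otimes\dots\otimes\psi(p_{(n)}\otimes u^n).
\end{align*}

\begin{definition}
The map $\rho$ is a \emph{comeasuring}, respectively $\psi$ is a \emph{measuring},
if for all $\omega\in\Omega$
\[
\rho_{t(\omega)}\,\omega_A=(\omega_B\otimes\id)\rho_{s(\omega)},
\quad\text{respectively}\quad
\psi_{t(\omega)}(\id\otimes\,\omega_A)=\omega_B\,\psi_{s(\omega)}.
\]
A \emph{coaction} of a bialgebra $K$ on $A$ is a comeasuring $A\to A\otimes K$
that is a right comodule structure. An \emph{action} is a measuring
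$K\otimes A\to A$ that is a left module structure. We speak of $V$-(co)measurings
and $V$-(co)actions when the cosupport lies in $V$.
\end{definition}

\subsection{The equations}

For a matrix $X$ over an algebra, let $X^{[n]}$ be the matrix with entries
$x_{i_1j_1}\cdots x_{i_nj_n}$, indexed by the product bases of $B^{\otimes n}$ and
$A^{\otimes n}$, and let $X^{[0]}=(1)$. Regarding the operations as scalar
matrices, put
\[
R_\omega(X):=X^{[t(\omega)]}\,\omega_A-\omega_B\,X^{[s(\omega)]}.
\]
Write $M\dotimes N$ for the matrix with entries $\sum_k m_{ik}\otimes n_{kj}$. All
our matrices have finite columns, so all these sums are finite. For $A=B$, call a
matrix $X$ over a coalgebra \emph{multiplicative} if $\Delta(X)=X\dotimes X$ and
$\varepsilon(X)$ is the identity matrix.

\begin{lemma}\label{LemmaDictionary}
Let $X$ be a $Q$-matrix, and in \textup{(3)} and \textup{(4)} let $A=B$.
\begin{enumerate}
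\item If $Q$ is an algebra, then $\rho_X$ is a comeasuring if and only if
$R_\omega(X)=0$ for all $\omega$.
\item If $Q=P^*$ for a coalgebra $P$, then $\psi_X$ is a measuring if and only if
$R_\omega(X)=0$ for all $\omega$.
\item If $Q$ is a coalgebra, then $\rho_X$ is a comodule structure if and only if
$X$ is multiplicative.
\item If $Q=P^*$ for an algebra $P$, then $\psi_X$ is a module structure if and
only if $X$ is a multiplicative $P^\circ$-matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $(\rho_X)_n$ and $(\psi_X)_n$ have matrix $X^{[n]}$, which gives (1) and
(2). Statement (3) is the pair of comodule axioms evaluated on the $a_j$. The
module axioms read $x_{ij}(pq)=\sum_k x_{ik}(p)x_{kj}(q)$ and
$x_{ij}(1)=\delta_{ij}$. Only finitely many $x_{kj}$ are nonzero for each $j$, so
(4) follows from (F1).
\end{proof}

\begin{lemma}\label{LemmaActionsCoactions}
Let $V\subseteq\End_F(A)$ be a closed pointwise finite dimensional subspace, and
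let $K$ be a bialgebra. Then $\rho_X\mapsto\psi_X$ is a bijection from the
$V$-coactions of $K^\circ$ to the $V$-actions of $K$.
\end{lemma}

\begin{proof}
Every $V$-action of $K$ is $\psi_X$ for a unique $K^*$-matrix $X$. By
Lemma~\ref{LemmaDictionary}, $\psi_X$ is an action exactly when $X$ has entries in
$K^\circ$ and $\rho_X$ is a coaction of $K^\circ$. Evaluations at elements of $K$
separate the points of $K^\circ$. So, by Lemma~\ref{LemmaCoefficients},
$\cosupp\psi_X\subseteq V$ if and only if $\cosupp\rho_X\subseteq V$.
\end{proof}

\section{Universal (co)actions and their duality}\label{SectionUniversal}

\begin{definition}\label{DefinitionUniversal}
Let $U$ be in $\K$. A $V$-coaction $\rho$ of $U$ on $A$ is \emph{$V$-universal} if,
for every $K$ in $\K$, the map $h\mapsto(\id\otimes h)\rho$ is a bijection from
$\K(U,K)$ to the $V$-coactions of $K$. A $V$-action $\psi$ of $U$ is
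\emph{$V$-universal} if, for every $K$ in $\K$, the map
$g\mapsto\psi(g\otimes\id)$ is a bijection from $\K(K,U)$ to the $V$-actions
of~$K$.
\end{definition}

Such objects are unique up to a unique isomorphism compatible with the (co)actions.
Following~\cite{AGV2}, we denote the coacting bialgebra and Hopf algebra by
$\mathcal B^\square(A,V)$ and $\mathcal H^\square(A,V)$, and the acting ones by
${}_\square\mathcal B(A,V)$ and ${}_\square\mathcal H(A,V)$.

\subsection{Coactions}

\begin{lemma}[Takeuchi~\cite{Takeuchi}]\label{LemmaFree}
For every coalgebra $C$ there are $L$ in $\K$ and a coalgebra map
$\iota\colon C\to L$ such that each coalgebra map from $C$ to an object $K$ of $\K$
is $h\iota$ for a unique $h\in\K(L,K)$.
\end{lemma}

\begin{proof}
For bialgebras take $L=T(C)$, extending $\Delta$ and $\varepsilon$
multiplicatively.

For Hopf algebras put $C_0=C$, $C_{n+1}=C_n^{\mathrm{cop}}$ and
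$D=\bigoplus_{n\geqslant0}C_n$. Let $S$ be the algebra anti-endomorphism of the
bialgebra $T(D)$ that maps each $C_n$ identically onto $C_{n+1}$. Let $N$ be the
ideal generated by the elements
\[
d_{(1)}S(d_{(2)})-\varepsilon(d)1,\qquad S(d_{(1)})d_{(2)}-\varepsilon(d)1
\qquad(d\in D).
\]
They are killed by $\varepsilon$, and $S$ sends the two elements for $d$ to the two
elements for $Sd$. Modulo $N\otimes T(D)+T(D)\otimes N$ we have
\begin{align*}
\Delta\bigl(d_{(1)}S(d_{(2)})\bigr)
 &=d_{(1)}S(d_{(4)})\otimes d_{(2)}S(d_{(3)})\equiv\varepsilon(d)1\otimes1,\\
\Delta\bigl(S(d_{(1)})d_{(2)}\bigr)
 &=S(d_{(2)})d_{(3)}\otimes S(d_{(1)})d_{(4)}\equiv\varepsilon(d)1\otimes1.
\end{align*}
So $L=T(D)/N$ is a bialgebra, on which the anti-endomorphism $S$ satisfies the
antipode identities on generators, hence everywhere. Given a coalgebra map
$\varphi\colon C\to K$, the coalgebra maps $S^n\varphi\colon C_n\to K$ define a
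bialgebra map $T(D)\to K$ that kills $N$. The induced map $h$ is unique because the
spaces $S^n(\iota C)$ generate $L$.
\end{proof}

\begin{theorem}\label{TheoremCoaction}
Let $A$ be an $\Omega$-algebra, and let $V\subseteq\End_F(A)$ be a closed pointwise
finite dimensional unital subalgebra. Then there is a $V$-universal coaction in
$\K$.
\end{theorem}

\begin{proof}
Take $Z$ and $C$ as in Section~\ref{SubsectionCoefficients}. Since $A$ is a
$V$-module, $Z$ is a multiplicative $V^\circ$-matrix by
Lemma~\ref{LemmaDictionary}(4). Thus $C$ is a coalgebra, and a linear map $\varphi$
on $C$ is a coalgebra map exactly when $\varphi(Z)$ is multiplicative. By
Lemmas~\ref{LemmaCoefficients} and~\ref{LemmaDictionary}, the $V$-coactions of $K$
are therefore the maps $\rho_{\varphi(Z)}$, where
\begin{equation}\label{EqCoactions}
\varphi\colon C\to K\text{ is a coalgebra map with }
R_\omega(\varphi(Z))=0\text{ for all }\omega.
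\end{equation}

Let $\iota\colon C\to L$ be as in Lemma~\ref{LemmaFree}, put $Y=\iota(Z)$, and let
$J\subseteq L$ be spanned by the entries of all $R_\omega(Y)$. Each $Y^{[n]}$ is
multiplicative, as $\Delta$ and $\varepsilon$ are algebra maps. Hence
$\varepsilon(R_\omega(Y))=0$ and
\begin{equation}\label{EqCoideal}
\Delta\bigl(R_\omega(Y)\bigr)
=Y^{[t(\omega)]}\dotimes R_\omega(Y)+R_\omega(Y)\dotimes Y^{[s(\omega)]},
\end{equation}
the two terms $\pm Y^{[t(\omega)]}\omega_A\dotimes Y^{[s(\omega)]}$ on the right
cancelling. So $J$ is a coideal, and in the Hopf case so is each $S^n(J)$. Let $I$
be the ideal generated by $J$ in the bialgebra case, and by
$\sum_{n\geqslant0}S^n(J)$ in the Hopf case. Then $U:=L/I$ lies in $\K$.

Morphisms $h\colon U\to K$ are the morphisms $L\to K$ that kill $J$. By
Lemma~\ref{LemmaFree} these correspond to the maps~\eqref{EqCoactions}. If $X$ is
the image of $Y$ in $U$, then $h$ corresponds to the $V$-coaction
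$\rho_{h(X)}=(\id\otimes h)\rho_X$. Thus $\rho_X$, which corresponds to $h=\id_U$,
is $V$-universal.
\end{proof}

\subsection{Actions and the duality theorem}

\begin{theorem}\label{TheoremDuality}
Let $A$ be an $\Omega$-algebra, and let $V\subseteq\End_F(A)$ be a closed pointwise
finite dimensional unital subalgebra. Let $\rho\colon A\to A\otimes U$ be the
$V$-universal coaction in $\K$. Then
\[
\psi\colon U^\circ\otimes A\to A,\qquad \psi(f\otimes a)=(\id\otimes f)\rho(a),
\]
is a $V$-universal action in $\K$. Consequently all four universal objects exist,
and the unique homomorphisms
\[
\mathcal B^\square(A,V)^\circ\longrightarrow{}_\square\mathcal B(A,V),
\qquad
\mathcal H^\square(A,V)^\circ\longrightarrow{}_\square\mathcal H(A,V)
\]
compatible with the actions on $A$ are isomorphisms of bialgebras and of Hopf
algebras, respectively.
\end{theorem}

\begin{proof}
Write $\rho=\rho_X$. For $K$ in $\K$, fact (F2), Theorem~\ref{TheoremCoaction} and
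Lemma~\ref{LemmaActionsCoactions} give bijections
\[
\K(K,U^\circ)\cong\K(U,K^\circ)\cong\{V\text{-coactions of }K^\circ\}
\cong\{V\text{-actions of }K\}.
\]
Their composite sends $g$ to the action in which $p\in K$ acts by
$g^\top(X)(p)=g(p)(X)$, that is, to $\psi(g\otimes\id)$. Taking $g=\id_{U^\circ}$
shows that $\psi$ is a $V$-action, and bijectivity says that it is $V$-universal.
The last assertion is the uniqueness of universal objects.
\end{proof}

\begin{example}
If $\dim A<\infty$, every unital subalgebra $V$ satisfies the hypotheses. For
$V=\End_F(A)$ and $A$ an algebra or a coalgebra, the theorem identifies the
universal acting bialgebra and Hopf algebra with the finite duals of the
Manin--Tambara objects.
\end{example}

\subsection{Measurings and comeasurings}

Omitting the comultiplication of $C$ from the argument
gives~\cite[Theorems~3.16 and~3.20]{AGV2}. Universality is understood as in
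Definition~\ref{DefinitionUniversal}, with algebra maps for comeasurings and
coalgebra maps for measurings.

\begin{proposition}\label{PropositionMeasurings}
Let $A,B$ be $\Omega$-algebras, and let $V\subseteq\Hom_F(A,B)$ be a closed
pointwise finite dimensional subspace. Let $M$ be the quotient of $T(C)$ by the
ideal generated by the entries of all $R_\omega(Z)$. Then $M$ is the $V$-universal
comeasuring algebra and $M^\circ$ is the $V$-universal measuring coalgebra.
\end{proposition}

\begin{proof}
Let $X$ be the image of $Z$ in $M$. By Lemmas~\ref{LemmaCoefficients}
and~\ref{LemmaDictionary}(1), the $V$-comeasurings $A\to B\otimes Q$ correspond to
the linear maps $\varphi\colon C\to Q$ with all $R_\omega(\varphi(Z))=0$. So they
are the maps $\rho_{h(X)}$, for unique algebra maps $h\colon M\to Q$. For a
coalgebra $P$, Lemma~\ref{LemmaDictionary}(2) and Lemma~\ref{LemmaCoefficients}
with $\Phi=P$ identify the $V$-measurings $P\otimes A\to B$ with the
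$V$-comeasurings $A\to B\otimes P^*$. By (F2) these correspond to the coalgebra
maps $g\colon P\to M^\circ$, with $p$ acting by $g(p)(X)$.
\end{proof}

\begin{remark}
If $A=B$ and $V$ is a unital subalgebra, then $M$ is the algebra underlying our
$\mathcal B^\square(A,V)$. So our two universal bialgebras are also universal for
comeasurings and measurings, which is how they are introduced in~\cite{AGV2}. By
Definition~\ref{DefinitionUniversal}, $\mathcal H^\square(A,V)$ is the reflection
of $\mathcal B^\square(A,V)$ into Hopf algebras, and ${}_\square\mathcal H(A,V)$ is
the coreflection of ${}_\square\mathcal B(A,V)$. This also agrees with the
definitions given there.
\end{remark}

\subsection{Subalgebras that are not pointwise finite dimensional}

Part (1) below is~\cite[Theorem~4.10]{AGV2}, with the same deduction as there.

\begin{corollary}\label{CorollaryExistence}
Let $V\subseteq\End_F(A)$ be a closed unital subalgebra. Let $W$ be the subalgebra
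generated by the cosupports of all $V$-coactions in $\K$.
\begin{enumerate}
\item A $V$-universal coaction in $\K$ exists if and only if $W$ is pointwise
finite dimensional.
\item Suppose that it exists, and let $U$ be the coacting object. The action of
$U^\circ$ is $V$-universal if and only if every $V$-action in $\K$ has pointwise
finite dimensional cosupport.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The cosupport of a $V$-universal coaction of $U$ contains the cosupports of all
$V$-coactions, and it is a subalgebra, namely the image of $U^*$. So it equals $W$,
which is therefore pointwise finite dimensional. Conversely, let $W$ be pointwise
finite dimensional. Composition is continuous in the finite topology and
$\overline Wa=Wa$ for $a\in A$, so $\overline W$ satisfies the hypotheses of
Theorem~\ref{TheoremCoaction}. Since $W\subseteq\overline W\subseteq V$, the
$V$-coactions are exactly the $\overline W$-coactions.

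(2) By Theorem~\ref{TheoremDuality} the action of $U^\circ$ is
$\overline W$-universal. It suffices to show that the $\overline W$-actions are
exactly the $V$-actions with pointwise finite dimensional cosupport. One inclusion
is clear. For the other, let $\psi$ be such a $V$-action of $K$, and apply
Lemma~\ref{LemmaActionsCoactions} to $\overline{\cosupp\psi}\subseteq V$. We get
$\psi=\psi_X$, where $\rho_X$ is a $V$-coaction of $K^\circ$. Hence
$\cosupp\psi\subseteq\cosupp\rho_X\subseteq W$.
\end{proof}

The condition in (2) can fail, so the finiteness hypothesis of
Theorem~\ref{TheoremDuality} cannot be replaced by the existence of the coacting
object.

\begin{example}
Let $A=F[x,x^{-1}]$, with multiplication by $x$ as its only operation $\omega$, and
let $V=\End_F(A)$. An operator in the cosupport of a coaction commutes with
$\omega$, so it is multiplication by a Laurent polynomial $q$. This cosupport is a
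pointwise finite dimensional algebra. The powers of $q$ therefore span a finite
dimensional space, and $q$ is constant. Thus $W=F\id_A$, both universal coacting
objects exist, and their finite duals act by scalars. These actions are not
$V$-universal, because the group algebra of $\mathbb Z$ acts on $A$ by the powers
of $\omega$.

There is no $V$-universal comeasuring algebra in this example: each $\omega^n$ is a
comeasuring $A\to A\otimes F$, and no pointwise finite dimensional space contains
all of them. So existence in Corollary~\ref{CorollaryExistence}(1) has to be
understood for coactions, as in Definition~\ref{DefinitionUniversal}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Agore} A.\,L.~Agore, \emph{Categorical constructions for Hopf algebras},
Comm. Algebra \textbf{39} (2011), 1476--1481.

\bibitem{AGV1} A.\,L.~Agore, A.\,S.~Gordienko, J.~Vercruysse, \emph{Equivalences of
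(co)module algebra structures over Hopf algebras}, J. Noncommut. Geom. \textbf{15}
(2021), 951--993.

\bibitem{AGV2} A.\,L.~Agore, A.\,S.~Gordienko, J.~Vercruysse, \emph{$V$-universal
Hopf algebras (co)acting on $\Omega$-algebras}, Commun. Contemp. Math. \textbf{25}
(2023), 2150095; arXiv:2005.12954.

\bibitem{AGV3} A.\,L.~Agore, A.\,S.~Gordienko, J.~Vercruysse, \emph{Lifting of
locally initial objects and universal (co)acting Hopf algebras}, arXiv:2406.17677.

\bibitem{AGV4} A.\,L.~Agore, A.\,S.~Gordienko, J.~Vercruysse, \emph{Dualities for
universal (co)acting Hopf monoids}, arXiv:2406.17684.

\bibitem{Ch1} A.~Chirvasitu, \emph{On epimorphisms and monomorphisms of Hopf
algebras}, J. Algebra \textbf{323} (2010), 1593--1606.

\bibitem{Ch2} A.~Chirvasitu, \emph{Quantum group coproducts and universality under
scalar extensions}, arXiv:2407.20154.

\bibitem{Farinati} M.\,A.~Farinati, \emph{Universal quantum (semi)groups and Hopf
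envelopes}, arXiv:2008.09937.

\bibitem{GP} A.\,S.~Gordienko, A.\,I.~Pekarsky, \emph{On the classification of
quantum symmetries}, arXiv:2511.11923.

\bibitem{Manin} Yu.\,I.~Manin, \emph{Quantum groups and non-commutative geometry},
Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{Montgomery} S.~Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math.
Soc., Providence, 1993.

\bibitem{Sweedler} M.\,E.~Sweedler, \emph{Hopf algebras}, W.\,A.~Benjamin, New York,
1969.

\bibitem{Takeuchi} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras},
J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem{Tambara} D.~Tambara, \emph{The coendomorphism bialgebra of an algebra},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 425--456.

\end{thebibliography}

\end{document}
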